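\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Proportion of Realizations of a Degree Sequence that Contain $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Jacobson--Lehel problem asks when some realization of a graphic sequence contains a given graph $H$, and the Tur\'an problem asks when all of them do. We determine how many do. Let $H$ have order $k$. For every graphic sequence of large sum in which no term exceeds a $1/(1000k)$ fraction of the sum, we find the proportion of realizations containing $H$ up to a constant factor. This covers every long sequence of average at least $1000k$, however irregular. Among sequences whose average tends to infinity, we characterize those for which almost all realizations contain $H$.

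It follows that, when $H$ has a cycle, the sum needed to ensure that most realizations contain $H$ has order $n^{2-1/m(H)}$, where $m(H)$ is the maximum density of a subgraph of $H$. We find the leading constant when $H$ is strictly balanced and has more edges than vertices.
\end{abstract}

\section{Introduction}

Let $\pi=(d_1,\dots,d_n)$ be a nonincreasing sequence of nonnegative integers with sum $\sigma(\pi)$. A {\it realization} of $\pi$ is a simple graph on $[n]=\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$, and $\pi$ is {\it graphic} if it has a realization. Following A.R.~Rao \cite{Rao}, a property is {\it potential} for $\pi$ if some realization has it, and {\it forcible} if every realization has it.

Consider the property of containing a fixed graph $H$. The sum that makes it forcible is $2\,ex(H,n)+2$, where $ex(H,n)$ is the Tur\'an number. Erd\H{o}s, Jacobson and Lehel \cite{EJL} asked for the least even sum $\sigma(H,n)$ that makes it potential. Ferrara, LeSaulnier, Moffatt and Wenger answered this asymptotically.

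\begin{theorem}[\cite{FLMW}]\label{thm:FLMW}
Let $H$ be a graph of order $k$ with at least one edge, and let $\nabla_i$ be the least maximum degree of an induced subgraph of $H$ of order $i$. Then
$$\sigma(H,n)=\max_{\alpha(H)<i\le k}\bigl(2(k-i)+\nabla_i-1\bigr)\,n+o(n).$$
\end{theorem}

The sequences that are not potentially $H$-graphic were studied further in \cite{EFMW1,EFMW2}. Theorem~\ref{thm:FLMW} produces one realization containing $H$, but does not say whether such realizations are rare or typical. Since $\sigma(H,n)$ is linear in $n$, while $ex(H,n)$ is quadratic for nonbipartite $H$, this leaves a wide range to be understood.

\begin{problem}\label{prob:rho}
Determine $\rho(H,\pi)$, the proportion of realizations of $\pi$ that contain $H$.
\end{problem}

\begin{problem}\label{prob:sum}
For $0<\eps<1$, determine $\sigma_\eps(H,n)$, the least even integer such that $\rho(H,\pi)\ge1-\eps$ for every $n$-term graphic sequence $\pi$ with $\sigma(\pi)\ge\sigma_\eps(H,n)$.
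\end{problem}

Problem~\ref{prob:rho} is the small subgraph problem for a random graph with given degrees. For the binomial random graph, Erd\H{o}s and R\'enyi \cite{ER} and Bollob\'as \cite{Bol} showed that $H$ appears at edge probability $n^{-1/m(H)}$, where $m(H)=\max_{F\subseteq H}e(F)/v(F)$. Kim, Sudakov and Vu \cite{KSV} treated random regular graphs.

For irregular sequences, McKay \cite{McKay} estimated the probability of a specified set of edges when the maximum degree is small. The closest earlier work is that of Gao and Ohapkin \cite{GO1,GO2}. Their estimates are asymptotically tight when the $d_1$ largest terms carry a negligible part of the sum, and they also embed graphs with independent edges in a random realization. There are further results for well-behaved dense sequences \cite{BH} and for triangles in power-law sequences \cite{GHSS}. Results for essentially arbitrary sequences are known for the giant component \cite{JPRR} and for connectivity \cite{ARY}, but to our knowledge not for small subgraphs.

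In this paper we solve Problem~\ref{prob:rho} up to a constant factor for all sequences of large sum in which no single vertex meets a substantial fraction of the edges. We then apply the solution to Problem~\ref{prob:sum}.

\section{Constructions and Statement of Main Result}\label{sec:statement}

Throughout, $H$ is a fixed graph of order $k\ge2$ without isolated vertices, $\ell=\binom k2$, $\sigma=\sigma(\pi)$, and $G$ is a uniformly random realization of $\pi$. Constants depend only on $H$ unless we say otherwise. We identify a graph without isolated vertices with its edge set.

Give each pair $ij$ and each set $S$ of pairs the {\it weights}
$$\lambda_{ij}=\frac{d_id_j}{\sigma},\qquad \lambda(S)=\prod_{ij\in S}\lambda_{ij}.$$
These are the weights of the Chung--Lu model \cite{CL}. A {\it placement} is an injection $t:V(H)\to[n]$ with $d_{t(v)}\ge d_H(v)$ for all $v$, and the image of $H$ under a placement is a {\it feasible copy}. A {\it cover} of a family $\mathcal J$ of sets is a family $\mathcal C$ of nonempty sets such that every member of $\mathcal J$ contains a member of $\mathcal C$. We always assume that each member of $\mathcal C$ lies in a member of $\mathcal J$. Define
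$$\Phi=\Phi(H,\pi)=\min\Bigl\{\sum_{S\in\mathcal C}\lambda(S):\ \mathcal C\text{ is a cover of the feasible copies of }H\Bigr\}.$$
This is a weighted form of the quantity behind the expectation threshold of Kahn and Kalai \cite{KK}; see also \cite{DG}. Covering by single pairs shows that $\Phi\le\sigma$.

We first construct covers that determine $\Phi$ up to logarithmic factors. For a placement $t$, let
$$\psi(t)=\min_F\ \sigma^{-e(F)}\prod_{v\in V(F)}t(v)\,d_{t(v)}^{\,d_F(v)},$$
where $F$ ranges over the nonempty subgraphs of $H$ without isolated vertices. Let $\Psi$ be the maximum of $\psi(t)$, with $\Psi=0$ if there is no placement.

\begin{proposition}\label{prop:explicit}
We have $k^{-2k}\Psi\le\Phi\le O\bigl((\log n)^k\bigr)\Psi$.
\end{proposition}

\begin{proof}
Fix a placement $t$. In increasing order of $t(v)$, send each $v$ to a uniformly random unused element of $[t(v)]$. There are always at least $t(v)/k$ choices, and the result is a feasible copy $J$. A given set $S$ can lie in $J$ in at most $k^k$ ways, each of which identifies $S$ with some $F\subseteq H$. Such a way has probability at most $\prod_{v\in V(F)}k/t(v)$, and it is possible only if $\lambda(S)\ge\psi(t)/\prod_{v\in V(F)}t(v)$. Hence $\Prob(S\subseteq J)\le k^{2k}\lambda(S)/\psi(t)$. Summing over a cover gives the first inequality.

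For the second, divide $[n]$ into $O(\log n)$ intervals, on each of which the degrees are either equal, or greater than $k$ and within a factor of two. The {\it type} of a placement records the interval containing the image of each vertex. For each type that occurs, take a placement $t$ of that type using the last available elements of each interval. Then $t(v)$ is at least $1/k$ times the length of its interval. If $F$ attains $\psi(t)$, the images of $F$ under all placements of this type have total weight $O(\psi(t))$. Over all types, these images form a cover.
\end{proof}

The following is our main result.

\begin{theorem}\label{thm:main}
There are positive constants $c$, $C$ and $\sigma_0$ such that every graphic sequence $\pi$ with
\begin{equation}\label{eq:hyp}
\sigma\ge\sigma_0\qquad\text{and}\qquad d_1\le\frac{\sigma}{1000k}
\end{equation}
satisfies
\begin{enumerate}
\item[(i)] $c\min\{1,\Phi\}\le\rho(H,\pi)\le C\min\{1,\Phi\}$, and
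\item[(ii)] $\rho(H,\pi)\ge1-C\Phi^{-1/(2k^2)}$ whenever $\Phi>0$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] along any list of graphic sequences with $\sigma/n\to\infty$, we have $\rho(H,\pi)\to1$ if and only if $\Phi\to\infty$.
\end{enumerate}
\end{theorem}

The bound on $d_1$ holds automatically when $\sigma\ge1000kn$. For example, if $\pi=(D,d^{\,n-1})$ with $D\ge d\to\infty$, then almost all realizations contain $K_4$ exactly when $(Dd+d^3)/n\to\infty$. The weights $\lambda_{ij}$ need not approximate the edge probabilities. The graph $K_{n/2}\vee\overline{K}_{n/2}$ is the only realization of its degree sequence, yet its nonedges have weight about $1/3$.

The bound on $d_1$ is best possible apart from the constant $1000$. Let $H$ be a matching on $k\ge4$ vertices, and let $r=k/2-1$. The sequence $((n-1)^r,r^{\,n-r})$, one of the constructions of \cite{FLMW}, has $d_1/\sigma\to1/(k-2)$ and $\Phi\to\infty$, but no realization contains $H$. Some hypothesis is also needed in (iii), since $(3,1^{n-1})$ forces $K_{1,3}$ although $\Phi\le3$.

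Theorem~\ref{thm:main} shows that regular sequences are the worst case for Problem~\ref{prob:sum}. Recall that $H$ is {\it strictly balanced} if every proper subgraph has a smaller ratio of edges to vertices than $H$.

\begin{theorem}\label{thm:sum}
Fix $0<\eps<1$. If $H$ contains a cycle, then $\sigma_\eps(H,n)=\Theta(n^{2-1/m(H)})$. If $H$ is strictly balanced and has $h>k$ edges, then
$$\sigma_\eps(H,n)=\Bigl(\bigl(\aut(H)\ln(1/\eps)\bigr)^{1/h}+o(1)\Bigr)n^{2-k/h}.$$
\end{theorem}

The lower bounds in Theorem~\ref{thm:main} come from a coupling in the spirit of \cite{KV,GO2}. Write $\vol(X)=\sum_{i\in X}d_i$, and let $\theta$ be the least integer with $\vol\{i:d_i>\theta\}\le\sigma/100$. Then
$$U=\{i:d_i\ge\theta\}\quad\text{satisfies}\quad\vol(U)>\sigma/100,\qquad\text{and}\qquad\theta\ge0.99\,\sigma/n.$$
Call $i$ a {\it hub} if $d_i>\sigma/(50\theta)$. Let $W=[n]$ if there is no hub, and let $W=U$ otherwise. Finally, put
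$$\kappa=\frac1{64k^2},\qquad b_i=\max\bigl\{\min\{d_i,k\},\,d_i/4\bigr\}.$$

\begin{theorem}[The Embedding Theorem]\label{thm:embed}
Suppose that $d_1\le\sigma/(1000k)$ and $\theta\le\sqrt\sigma/10$. Let $\Gamma$ be a random graph on $W$ whose edges appear independently, with probabilities $q_{ij}\le\kappa\lambda_{ij}/(2+2\kappa\lambda_{ij})$. Then $G$ and $\Gamma$ can be coupled so that, whenever $e(\Gamma)\le\sigma/10$,
\begin{enumerate}
\item[(a)] $G$ contains every edge $ij$ of $\Gamma$ with $d_\Gamma(i)\le b_i$ and $d_\Gamma(j)\le b_j$, and
\item[(b)] if $i,j\in W$ are distinct, $d_\Gamma(i)<b_i$ and $d_\Gamma(j)<b_j$, then $\Prob(ij\notin G\mid\Gamma)\le1/(1+\kappa\lambda_{ij})$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:lemmas} collects the lemmas we need. The Embedding Theorem is proved in Section~\ref{sec:embed}, and Theorems~\ref{thm:main} and~\ref{thm:sum} are proved in Sections~\ref{sec:main} and~\ref{sec:sum}.

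\section{Technical Lemmas}\label{sec:lemmas}

Zero terms affect neither $\rho$ nor $\Phi$, so until Section~\ref{sec:sum} we assume that all terms are positive. We also assume that $d_1\le\sigma/(1000k)$.

The first lemma combines the duality between fractional covers and spread measures, due to Talagrand \cite{Tal}, with the second moment method.

\begin{lemma}\label{lem:cover}
Let $\mathcal J$ be a finite family of nonempty sets of size at most $\ell$. Give each element a weight $q_e>0$, let $q(S)=\prod_{e\in S}q_e$, and let $\tau$ be the least weight of a cover of $\mathcal J$.
\begin{enumerate}
\item[(a)] If $y_S\ge0$ and $\sum_{\emptyset\ne S\subseteq J}y_S\ge1$ for all $J\in\mathcal J$, then $\sum_Sy_Sq(S)\ge2^{-\ell}\tau$.
\item[(b)] If all $q_e\le1$ and the elements are chosen independently with these probabilities, then some member of $\mathcal J$ is chosen in full with probability at least $\tau/(\tau+4^\ell)$.
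\end{enumerate}
\end{lemma}

\begin{proof}
The sets with $y_S\ge2^{-\ell}$ include a cover, which proves (a). For (b), we may assume that $\mathcal J\neq\emptyset$. By (a) and linear programming duality, there are $\mu_J\ge0$ with total $\tau^*\ge2^{-\ell}\tau$ such that $\sum_{J\supseteq S}\mu_J\le q(S)$ for every nonempty $S$. Let $N$ be the sum of $\mu_J/q(J)$ over the fully chosen $J$. Then $\E N=\tau^*$ and
$$\E N^2=\sum_{J,J'}\frac{\mu_J\mu_{J'}}{q(J\cap J')}\le(\tau^*)^2+2^\ell\tau^*.$$
Now use $\Prob(N>0)\ge(\E N)^2/\E N^2$.
\end{proof}

\begin{lemma}\label{lem:hubs}
If $x$ is not a hub, then $\vol(N[x])\le\sigma/25$ in every realization. If there is a hub, then $\theta>20k$. If $\theta\le\sqrt\sigma/10$, then all hubs lie in $U$ and there are fewer than $\theta/2$ of them.
\end{lemma}

\begin{proof}
First, $\vol(N[x])\le\sigma/100+\theta(d_x+1)\le\sigma/25$, since $\theta d_x\le\sigma/50$ and $\theta\le d_1$. Second, a hub gives $\theta>\sigma/(50d_1)\ge20k$. Third, each hub has degree greater than $\sigma/(50\theta)>\theta$, so the hubs have total volume at most $\sigma/100$.
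\end{proof}

We use two standard switchings (see \cite{McKay,GO1}) to insert a nonedge $ij$ without changing the degrees. A {\it short switch} replaces the edges $ix,jy$ by the nonedges $ij,xy$. A {\it long switch} replaces the edges $ix,jy,ab$ by the nonedges $ij,xa,yb$; here we allow $x=y$. Every realization has $\sigma$ oriented edges. Hence, for fixed $i$ and $j$, a given graph is the outcome of at most $\sigma$ short switches and at most $\sigma^2$ long switches.

\begin{lemma}\label{lem:upper}
If $A$ is a set of at most $\sigma/10$ pairs of non-hubs, then $\Prob(A\subseteq G)\le2^{|A|}\lambda(A)$.
\end{lemma}

\begin{proof}
Let $ij\in A$. A realization containing $A$ has at least $\sigma-2\sigma/25-2|A|\ge\sigma/2$ oriented edges $xy\notin A$ with $x\notin N[i]$ and $y\notin N[j]$. Replacing $ij,xy$ by $ix,jy$ gives a realization containing $A-ij$, and each such realization arises at most $d_id_j$ times. Thus $\Prob(A\subseteq G)\le2\lambda_{ij}\Prob(A-ij\subseteq G)$, and the result follows by induction.
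\end{proof}

\begin{lemma}\label{lem:insert}
Suppose that $\theta\le\sqrt\sigma/10$. Let $F$ be a subgraph of some realization with $e(F)\le\sigma/10$, and give every pair a number $w_e\in[1/2,1]$. Choose a realization $G_0\supseteq F$ with probability proportional to $\prod_{e\in G_0}w_e$. If $i,j\in W$ are distinct, $d_F(i)<b_i$ and $d_F(j)<b_j$, then
$$\Prob(ij\in G_0)\ge\kappa\lambda_{ij}\,\Prob(ij\notin G_0).$$
\end{lemma}

\begin{proof}
Consider a realization that contains $F$ but not $ij$. We claim that $i$ has at least $d_i/(2k)$ non-hub neighbors $x$ with $ix\notin F$. If there is no hub, their number is $d_i-d_F(i)\ge\min\{d_i/k,\,3d_i/4\}$. Otherwise $d_i\ge\theta>20k$, so $b_i=d_i/4$, and their number is at least $3d_i/4-\theta/2\ge d_i/4$. The same holds for the neighbors $y$ of $j$.

Given $x$ and $y$, there are at least $\sigma-4\sigma/25-\sigma/5\ge\sigma/2$ oriented edges $ab\notin F$ with neither end in $N[x]\cup N[y]$. We obtain at least $d_id_j\sigma/(8k^2)$ long switches that preserve $F$. Each adds three edges, and so decreases the probability of the realization by a factor of at most $8$. Each outcome arises at most $\sigma^2$ times, and the inequality follows.
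\end{proof}

For the rest of this section, $\sigma$ is large. Put $\delta=1/(4k^2)$. Call $\pi$ {\it dense} if $d_k\ge\sigma^{1/2+\delta}$ or $\theta\ge\sigma^{1/2-\delta}/50$, and {\it sparse} otherwise. In a dense sequence the switches of Lemma~\ref{lem:insert} may be unavailable, and we use Tur\'an's theorem to find others.

\begin{lemma}\label{lem:dense}
If $\pi$ is dense, then $\Phi=\Omega(\sigma^{2\delta})$ and $\Prob(K_k\not\subseteq G)=O(\sigma^{-2\delta})$.
\end{lemma}

\begin{proof}
Suppose first that $d_k\ge\sigma^{1/2+\delta}$. Every pair in $[k]$ has weight at least $\sigma^{2\delta}$, and a copy of $H$ on $[k]$ is feasible, so $\Phi\ge\sigma^{2\delta}$. A nonedge $ij$ in $[k]$ can be inserted by at least $d_id_j-d_i-\sigma$ short switches. Therefore $\Prob(ij\notin G)=O(\sigma^{-2\delta})$, and the lemma follows in this case.

Now suppose that $d_k<\sigma^{1/2+\delta}$, so that $\theta\ge\sigma^{1/2-\delta}/50$. Since $\vol([k])\le\sigma/1000$, we have $|U|=\Omega(\sigma^{1/2-\delta})$. A random copy of $H$ in $U$ contains a given pair with probability $O(|U|^{-2})$. So every cover has $\Omega(|U|^2)$ members inside $U$, each of weight $\Omega(\sigma^{-2\delta\ell})$. This gives $\Phi=\Omega(\sigma^{1/2})$.

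Let $R\subseteq U$ have size $k$, and let $ij$ be a nonedge in $R$ of a $K_k$-free realization. Choose disjoint sets $X\subseteq N(i)\setminus R$ and $Y\subseteq N(j)\setminus R$ of size $s=\lfloor\theta/3\rfloor$, and let $\eta=1/(2k^2)$. If there are at least $\eta s^2$ nonedges between $X$ and $Y$, we have that many short switches. Suppose there are fewer. By Tur\'an's theorem, $X$ contains at least $s^2/k$ oriented nonedges $xa$, and $Y$ contains at least $s^2/k$ oriented nonedges $yb$. At most $\eta s^4$ of these combinations have $ab$ a nonedge, so we have at least $\eta s^4$ long switches. None of these switches deletes an edge inside $R$.

Choose $R$ uniformly at random, independently of $G$, and start from $G$. As long as the current graph is $K_k$-free, insert the first nonedge in $R$ by a uniformly random switch from the collection just described. The process stops within $\ell$ steps. For fixed $R$, the transition probabilities into any one graph sum to at most
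$$\ell\left(\frac{\sigma}{\eta s^2}+\frac{\sigma^2}{\eta s^4}\right)\le\beta,\qquad\text{where }1\le\beta=O(\sigma^{4\delta}).$$
So if there are $N$ realizations, a given graph is reached at step $r$ with probability at most $\beta^r/N$.

Fix a copy $Q$ of $K_k$ in each realization $G'$ that has one. If the process stops at $G'$ at step $r\ge1$, then the last switch added an edge of $Q$. The event $|R\cap V(Q)|\ge2$ has probability $O(|U|^{-2})$. Outside this event, the added edge of $Q$ is not $ij$. The bounds $\sigma$ and $\sigma^2$ on the number of switches into $G'$ then improve to $2\ell$ and $4\ell\sigma$. Summing over $G'$ and $r$, we obtain
$$\Prob(K_k\not\subseteq G)\le\ell\beta^\ell\cdot O(|U|^{-2}+\sigma^{-1})=O(\sigma^{4\delta\ell+2\delta-1})=O(\sigma^{-2\delta}).\qedhere$$
\end{proof}

In a sparse sequence, $\theta\le\sqrt\sigma/10$ and every hub has degree greater than $\sigma^{1/2+\delta}$, so all hubs lie in $[k]$. Lemma~\ref{lem:upper} says nothing about pairs containing a hub. If such a pair lies in $U$, however, it has weight at least $1/50$. Write $S^\circ$ for the set of pairs of $S$ that contain no hub. Then
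\begin{equation}\label{eq:circ}
\lambda(S^\circ)\le50^\ell\lambda(S)\qquad\text{for every set $S$ of at most $\ell$ pairs in $U$.}
\end{equation}

To use this, we move the vertices of small degree into $U$. Let $\pi$ be sparse and let $M\ge1$ be a constant. Let $Z\supseteq[n]\setminus U$ be a set of non-hubs such that $|Z\cap U|\le M$ and $d_z\le M\theta$ for all $z\in Z$. The set $T=U\setminus(Z\cup[k])$ has volume at least $\sigma/200$ for large $\sigma$. The {\it compression} of $Z$ is the random map $\phi:[n]\to U\setminus Z$, independent of $G$, that fixes every vertex outside $Z$ and sends each $z\in Z$ independently to $a\in T$ with probability $d_a/\vol(T)$. Put
$$D_a=\vol(\phi^{-1}(a)),\qquad\Lambda(S)=\prod_{ab\in S}\frac{D_aD_b}\sigma.$$
A {\it lift} of a set $S$ of pairs in $U\setminus Z$ is obtained by replacing each $ab\in S$ by a pair $xy$ with $\phi(x)=a$ and $\phi(y)=b$. The lifts of $S$ have total weight $\Lambda(S)$. No pair in a lift of $S^\circ$ contains a hub.

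\begin{lemma}\label{lem:compress}
The map $\phi$ is injective on any given $k$-set with probability $1-O(\sigma^{-1/4})$. If $S$ is a set of at most $\ell$ pairs in $U\setminus Z$, then $\E\Lambda(S)=O(\lambda(S))$, with a constant that also depends on $M$.
\end{lemma}

\begin{proof}
The first statement holds because $d_a/\vol(T)\le200\sigma^{\delta-1/2}$ for $a\in T$. For the second, write $D_a=d_a+\sum_{z\in Z}d_z\mathbf 1[\phi(z)=a]$. Expand the product of the $2|S|$ factors $D_a$ in $\Lambda(S)$, and group together the factors that use the same $z$. There are boundedly many possible groupings. A group of $s$ factors vanishes unless they all have the same $a$, and in that case it contributes at most
$$\sum_{z\in Z}d_z^{\,s}\cdot\frac{200d_a}\sigma\le200(M\theta)^{s-1}d_a\le200(Md_a)^s.$$
Different groups involve independent random variables, and the bound follows.
\end{proof}

\section{Proof of the Embedding Theorem}\label{sec:embed}

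We reveal a few edges of $G$, at a rate adjusted so that the revealed edges appear independently.

\begin{proof}
Consider the pairs of $W$ in a fixed order, deciding for each whether it belongs to $\Gamma$. By the {\it past} we mean the list of these decisions so far, and nothing else. We maintain a set $F\subseteq\Gamma\cap G$, which is initially empty and is determined by the past. We also maintain the following property:
\begin{quote}
given the past, $G$ is distributed as in Lemma~\ref{lem:insert}, for the current $F$ and some numbers $w_e\in[1/2,1]$.
\end{quote}
Initially all $w_e$ equal $1$. Let $ij$ be the next pair.

If $e(F)>\sigma/10$, $d_F(i)\ge b_i$ or $d_F(j)\ge b_j$, then put $ij$ in $\Gamma$ with probability $q_{ij}$, independently of everything else. This changes neither $F$ nor the conditional distribution of $G$.

Otherwise, let $p$ be the probability that $ij\in G$ given the past. By Lemma~\ref{lem:insert}, $p\ge\kappa\lambda_{ij}/(1+\kappa\lambda_{ij})\ge2q_{ij}$. Toss an independent coin with success probability $r=q_{ij}/p\le1/2$. Put $ij$ in both $\Gamma$ and $F$ exactly when $ij\in G$ and the coin succeeds. If this happens, the effect is to condition on $ij\in G$. If it does not, then by Bayes' rule the effect is to change $w_{ij}$ from $1$ to $1-r$. The property is maintained in both cases.

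Every pair $ij$ enters $\Gamma$ with conditional probability exactly $q_{ij}$, so $\Gamma$ has the required distribution. Suppose that $e(\Gamma)\le\sigma/10$. If $ij$ is as in (a), then when it was considered we had $F\subseteq\Gamma-ij$, and hence $d_F(i)<b_i$ and $d_F(j)<b_j$. So $ij$ was put in $F$, and it is an edge of $G$. Statement (b) is Lemma~\ref{lem:insert} applied after the last step.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For dense sequences, Lemma~\ref{lem:dense} and the bound $\Phi\le\sigma$ give (i) and (ii). For sparse sequences we proceed in three stages. Stage~1 uses compression to show that only the copies of $H$ inside $W$ matter, and proves the upper bound in (i). Stage~2 obtains the lower bounds from the Embedding Theorem. Stage~3 shows that a cover of bounded weight is avoided with probability bounded away from zero, which completes the proof of (iii).

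\begin{proof}
Let $\pi$ be sparse, and let $\Phi_W\le\Phi$ be the least weight of a cover of the feasible copies inside $W$.

\medskip\noindent{\bf Stage 1.} We show that
\begin{equation}\label{eq:stage1}
\Phi=O(\Phi_W)\qquad\text{and}\qquad\rho(H,\pi)=O(\Phi_W).
\end{equation}
If there is no hub, then $\Phi_W=\Phi$. Every copy of $H$ in $G$ is feasible, so Lemma~\ref{lem:upper} and the union bound give $\rho(H,\pi)\le2^\ell\Phi$.

Suppose that there is a hub. Then $W=U$ and $\theta>20k$, so every copy of $H$ in $U$ is feasible. Let $\mathcal C$ be a cover of these copies of weight $\Phi_W$, and let $\phi$ be the compression of $Z=[n]\setminus U$. By Lemma~\ref{lem:compress}, $\phi$ is injective on any given copy $J$ of $H$ with probability at least $1/2$. When it is, $J$ contains a lift of a member of $\mathcal C$. So the numbers
$$y_A=2\,\Prob(A\text{ is a lift of a member of }\mathcal C)$$
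satisfy the hypothesis of Lemma~\ref{lem:cover}(a) for the family of all feasible copies. Hence
$$2^{-\ell}\Phi\le\sum_Ay_A\lambda(A)\le2\sum_{S\in\mathcal C}\E\Lambda(S)=O(\Phi_W).$$
Similarly, given that $G$ contains $H$, with probability at least $1/2$ it contains a lift of $S^\circ$ for some $S\in\mathcal C$. By Lemmas~\ref{lem:upper} and~\ref{lem:compress} and by \eqref{eq:circ},
$$\rho(H,\pi)\le2\sum_{S\in\mathcal C}2^\ell\,\E\Lambda(S^\circ)=O(\Phi_W).$$
This proves \eqref{eq:stage1}, and with it the upper bound in (i).

\medskip\noindent{\bf Stage 2.} Let $L\ge1/\kappa$. Call a pair {\it light} if its weight is at most $L$, and {\it heavy} otherwise. Apply the Embedding Theorem with $q_{ij}=\lambda_{ij}/(4L)$ on light pairs and $q_{ij}=0$ on heavy pairs. These values are allowed, since $1+\kappa\lambda_{ij}\le2\kappa L$ for light pairs.

Let $\mathcal E$ be the event that $\Gamma$ contains all the light edges of some feasible copy in $W$. If some such copy has no light edge, then $\mathcal E$ is certain. Otherwise, any cover of the light parts of these copies also covers the copies, so its $q$-weight is at least $(4L)^{-\ell}\Phi_W$. In both cases, Lemma~\ref{lem:cover}(b) gives
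$$\Prob(\mathcal E)\ge\frac{\Phi_W}{\Phi_W+(16L)^\ell}.$$

Order the feasible copies in $W$, and condition on $J$ being the first one whose light edges all lie in $\Gamma$. Once the light edges of $J$ are present, this is a decreasing event in the remaining pairs. By Harris's inequality \cite{JLR}, conditioning on it does not increase the expectation of any increasing function of those pairs. Let $z$ be the number of edges of $\Gamma$ outside $J$, and let $z_i$ be the number of these at $i$. Their conditional expectations are at most $\sigma/(8L)$ and $d_i/(4L)$, respectively. By Markov's inequality, with conditional probability $1-O(1/L)$ we have $z\le\sigma/20$ and, for every $i\in V(J)$,
$$z_i=0\ \text{ if }d_i\le8k,\qquad z_i\le d_i/8\ \text{ if }d_i>8k.$$
In that case $e(\Gamma)\le\sigma/10$. Also $d_J(i)+z_i\le b_i$ for all $i\in V(J)$, because $d_J(i)\le\min\{d_i,k\}$.

By part (a) of the Embedding Theorem, all light edges of $J$ then lie in $G$. A heavy edge of $J$ is not in $\Gamma$, so both of its ends satisfy $d_\Gamma(i)<b_i$. By part (b), it is missing from $G$ with conditional probability at most $1/(\kappa L)$. Therefore
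$$\rho(H,\pi)\ge\bigl(1-O(1/L)\bigr)\frac{\Phi_W}{\Phi_W+(16L)^\ell}.$$
Taking $L$ to be a large constant and using \eqref{eq:stage1} gives the lower bound in (i). When $\Phi_W$ is large, taking $L=\Phi_W^{1/(\ell+1)}$ gives (ii). When $\Phi_W$ is bounded, (ii) holds by the choice of $C$.

\medskip\noindent{\bf Stage 3.} If $\sigma/n\to\infty$, then \eqref{eq:hyp} eventually holds, so one direction of (iii) follows from (ii). For the other, suppose that $\sigma/n\to\infty$ and $\rho(H,\pi)\to1$, while $\Phi$ is bounded along a subsequence. Pass to that subsequence. Constants may now depend on the bound for $\Phi$. We have $\theta\to\infty$, and by Lemma~\ref{lem:dense} the sequences are eventually sparse.

Let $\mathcal C$ be a cover of bounded weight of the copies of $H$ in $U$, all of which are feasible. Consider the members $S\in\mathcal C$ with $S^\circ=\emptyset$. All their edges have weight at least $1/50$, so there are boundedly many such members, and each of their edges has bounded weight. Two hubs form a pair of weight greater than $\sigma^{2\delta}$. So each of these edges joins a hub to a non-hub $j$, and its bounded weight gives $d_j=O(\theta)$. Let $Z$ consist of these vertices $j$ together with $[n]\setminus U$.

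Let $\phi$ be the compression of $Z$, and let $\mathcal C'$ consist of the sets $S^\circ$ for which $S\in\mathcal C$ lies inside $U\setminus Z$. All members of $\mathcal C'$ are nonempty. By Lemma~\ref{lem:compress} and \eqref{eq:circ}, $\sum_{S\in\mathcal C'}\Lambda(S)$ has bounded expectation. Also, $G$ contains a lift of a member of $\mathcal C'$ with probability $1-o(1)$, since $\rho(H,\pi)\to1$. By Markov's inequality, we can fix $\phi$ so that the sum is bounded and the probability, now over $G$ alone, is still $1-o(1)$.

Let $\mathcal S$ be a cover of $\mathcal C'$ of least $\Lambda$-weight, and let $\mathcal A$ be the family of all lifts of members of $\mathcal S$. For nonempty $S_1$, minimality gives $\sum_{S\in\mathcal S,\,S\supseteq S_1}\Lambda(S)\le\Lambda(S_1)$, since otherwise we could replace these members by $S_1$. Summing over lifts, we obtain
\begin{equation}\label{eq:spread}
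\sum_{A\in\mathcal A}\lambda(A)=O(1),\qquad\sum_{A\in\mathcal A,\ A\supseteq A_1}\lambda(A)\le\lambda(A_1)\quad\text{for all }A_1\ne\emptyset.
\end{equation}

Let $X$ be the number of members of $\mathcal A$ contained in $G$, so that $\Prob(X=0)\to0$. Call a pair $e$ {\it critical} in $G$ if $A-e\subseteq G$ for some $A\in\mathcal A$ containing $e$. Let $Y$ be the total weight of the critical pairs. For $B\subseteq A\in\mathcal A$ and $B'\subseteq A'\in\mathcal A$, Lemma~\ref{lem:upper} gives
$$\lambda(A\setminus B)\,\lambda(A'\setminus B')\,\Prob(B\cup B'\subseteq G)\le4^\ell\,\frac{\lambda(A)\lambda(A')}{\lambda(B\cap B')}.$$
Sum first over $A'$ and $B'$, with $A$, $B$ and $B\cap B'$ fixed. By \eqref{eq:spread}, we get $\E X^2=O(1)$ and $\E Y^2=O(1)$. Moreover, whether $ij$ is critical depends only on $\phi(i)$ and $\phi(j)$, and $D_{\phi(i)}\ge\theta$. So for every vertex $i$,
\begin{equation}\label{eq:critical}
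\sum_{j:\ ij\text{ critical}}d_j\le\frac{\sigma Y}\theta.
\end{equation}

Fix $r\ge1$. In each realization with $X=r$, choose a member $A$ of $\mathcal A$ that it contains, and an edge $ij\in A$. As in Lemma~\ref{lem:upper}, there are at least $\sigma/2$ ways to replace $ij$ and an edge $xy\notin A$ by $ix$ and $jy$. In the resulting graph $G'$ the pair $ij$ is critical, so each $G'$ arises at most $2\sigma Y(G')$ times.

Suppose that $X(G')\ge r$. As $A$ has been destroyed, one of the new edges, say $ix$, lies in a member of $\mathcal A$ contained in $G'$. Given $G'$, there are at most $2\ell X(G')$ choices for $(i,x)$. By \eqref{eq:critical}, there are then at most $\sigma Y(G')/\theta$ choices for $(j,y)$. Allowing also for the case of $jy$, we have
$$\frac\sigma2\,\Prob(X=r)\le2\sigma\,\E\bigl[Y\,\mathbf 1[X<r]\bigr]+\frac{4\ell\sigma}\theta\,\E[XY].$$
The Cauchy--Schwarz inequality now gives
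$$\Prob(X=r)=O\bigl(\Prob(X<r)^{1/2}+1/\theta\bigr).$$
Since $\Prob(X=0)\to0$ and $\theta\to\infty$, induction shows that $\Prob(X\le r)\to0$ for every fixed $r$. This contradicts $\E X^2=O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}

\begin{proof}
Write $m=m(H)\ge1$, $d=\sigma/n$ and $g_t=t(d_t^2/\sigma)^m$. Suppose that $t>k$, $d_t\ge k$ and $g_t\ge1$, and place $H$ on $t-k+1,\dots,t$. Every $F\subseteq H$ has $v(F)\ge e(F)/m$, so Proposition~\ref{prop:explicit} gives
\begin{equation}\label{eq:gt}
\Phi=\Omega\bigl(g_t^{1/m}\bigr).
\end{equation}

Let $\sigma\ge Kn^{2-1/m}$, where $K\ge1000k$. Some $t>k$ has $d_t\ge\frac d8(n/t)^{1/(2m)}$, since otherwise
$$\sigma\le kn+\frac d8\sum_{t\le n}(n/t)^{1/2}\le kn+\frac\sigma4<\sigma.$$
For this $t$ we have $d_t\ge k$ and $g_t\ge(K/64)^m$. Hence $\Phi=\Omega(K)$, and Theorem~\ref{thm:main}(ii) gives $\rho(H,\pi)\ge1-\eps$ when $K$ is large.

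For the lower bound when $m=1$, the degree sequence of a matching with $\lfloor n/2\rfloor$ edges has no realization with a cycle. When $m>1$, take a $d$-regular sequence with $d$ even and $d\sim an^{1-1/m}$. Let $F\subseteq H$ have $e(F)/v(F)=m$. Covering by the copies of $F$ gives $\Phi\le a^{e(F)}+o(1)$, so Theorem~\ref{thm:main}(i) gives $\rho(H,\pi)<1-\eps$ when $a$ is small. This proves the first statement.

Now let $H$ be strictly balanced, with $m=h/k>1$, and let $\sigma\sim an^{2-1/m}$ for a constant $a>0$. By the first part and a passage to subsequences, it suffices to prove that
\begin{equation}\label{eq:limit}
\liminf\rho(H,\pi)\ge1-\exp\bigl(-a^h/\aut(H)\bigr),
\end{equation}
and that regular sequences converge to this value. By Theorem~\ref{thm:main}(ii), we may assume that $\Phi$ is bounded. Then \eqref{eq:gt} shows that, for all $t>k$,
$$d_t=O\bigl(\sqrt\sigma\,t^{-1/(2m)}\bigr)=O\bigl(d\,(n/t)^{1/2}\bigr).$$
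Hence any $s$ vertices have volume at most $kn+O(d\sqrt{ns})$. Every $x>k$ has $d_x=O(\sqrt\sigma)=o(n)$, and so $\vol(N[x])=o(\sigma)$.

Fix a small $\eta>0$ and let $I=\{i>\eta n:d_i\ge\eta d\}$. Then $\vol(I)\ge(1-O(\sqrt\eta))\sigma$, and all degrees in $I$ are of order $d$. Consider a set $A$ of boundedly many pairs in $I$, and let $ij\in A$. The proof of Lemma~\ref{lem:upper} now finds $(1-o(1))\sigma$ ways to delete $ij$. The proof of Lemma~\ref{lem:insert}, with all $w_e=1$ and $x,y>k$, finds $(1-o(1))d_id_j\sigma$ long switches that insert it. As $\lambda_{ij}=o(1)$, it follows by induction that $\Prob(A\subseteq G)\sim\lambda(A)$, uniformly in $A$.

All weights in $I$ are of order $n^{-1/m}$. By strict balance, a union of distinct copies of $H$ that are not pairwise vertex-disjoint has more than $m$ times as many edges as vertices; see \cite[Chapter~3]{JLR}. Such unions contribute $o(1)$ to the factorial moments of the number of copies of $H$ in $G[I]$. So the $r$th factorial moment is $\mu^r+o(1)$, where $\mu$ is the bounded quantity
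$$\mu=\frac1{\aut(H)\,\sigma^h}\prod_{v\in V(H)}\ \sum_{i\in I}d_i^{\,d_H(v)}.$$
Therefore $G[I]$ contains $H$ with probability $1-e^{-\mu}+o(1)$. By convexity, $\sum_{i\in I}d_i^{\,s}\ge n(\vol(I)/n)^s$ for $s\ge1$, and hence
$$\mu\ge\bigl(1-O(\sqrt\eta)-o(1)\bigr)\frac{a^h}{\aut(H)}.$$
Letting $\eta\to0$ proves \eqref{eq:limit}. For regular sequences the same computation applies with $I=[n]$, and gives $\mu\to a^h/\aut(H)$.
\end{proof}

\section{Conclusion}

For a nonbipartite graph $H$, the sums that ensure a copy of $H$ in some, most and all realizations have orders $n$, $n^{2-1/m(H)}$ and $n^2$, respectively. Theorem~\ref{thm:main} also describes the individual sequences between these extremes. In particular, under \eqref{eq:hyp} a sequence is potentially $H$-graphic exactly when it is degree sufficient for $H$, that is, when a placement exists. This complements the Bounded Maximum Degree Theorem of \cite{FLMW}.

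The sequences of large sum that we have not treated have bounded average degree and a vertex meeting a constant fraction of the edges. Many of the constructions behind Theorem~\ref{thm:FLMW} are of this kind, and the example in Section~\ref{sec:statement} shows that a different formula is needed for them. It would also be interesting to know whether regular sequences give the leading constant of $\sigma_\eps(H,n)$ for every $H$ with $m(H)>1$.

\end{document}
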